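\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\into}{\int_\Omega}
\newcommand{\vt}{\vartheta}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{remark}[Theorem]{Remark}

\begin{document}

\title[Regularity for mean field games with affine congestion]{Mean field games with affine congestion: regularity in every dimension and for every power coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the time dependent, second order mean field game system on $\R^N/\Z^N$ with Hamiltonian $|Du|^2/(2(m+\mu))$, for which the cost of motion is affine in the density. The running cost is local, nondecreasing, and grows like an arbitrary power of the density. For $\mu>0$, we prove that weak solutions are smooth before the final time, and up to that time if the terminal cost is a smooth function of the position. For $\mu=0$, we prove that the relaxed solution is H\"older continuous across the vacuum, solves an obstacle problem in the strong sense, and is smooth where the density is positive. The dimension, the power, the horizon and the size of the data are all arbitrary.
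\end{abstract}

\maketitle

\section{Introduction}

Mean field games, introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC}, describe Nash equilibria among a continuum of identical agents. In a crowd, moving is more expensive where the density is higher. P.-L. Lions \cite{Li} modelled this effect, called congestion, by systems such as
\begin{equation}\label{general}
\begin{cases}
-\partial_t u-\nu\Delta u+\dfrac{|Du|^\beta}{\beta(m+\mu)^\alpha}=F(t,x,m),\\[2mm]
\partial_t m-\nu\Delta m-\dive\Big(\dfrac{m|Du|^{\beta-2}Du}{(m+\mu)^\alpha}\Big)=0,\\[2mm]
m(0)=m_0,\qquad u(T)=G(x,m(T)).
\end{cases}
\end{equation}
The system is posed in $Q_T=(0,T)\times\Omega$, where $\Omega=\R^N/\Z^N$, with $\nu>0$, $\alpha>0$, $1<\beta\le2$ and $\mu\ge0$. The case $\mu=0$ is called singular. For nondecreasing $F$ and $G$, Lions identified $\alpha\le 4(\beta-1)/\beta$ as the condition for uniqueness.

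Achdou and Porretta \cite{AP} proved existence and uniqueness of weak solutions in this range (with $\alpha<2$ if $\mu=0$), for any horizon and any growth of the costs. They worked with weak solutions because bounds on $m$ were only available for limited growth and short horizons, see \cite{GV,Gr}, or for stationary problems, see \cite{GM,EG}. The regularity of their solutions was left open.

The difficulty is already present without congestion. For a Hamiltonian $H(Du)$ of quadratic growth and $F=m^\theta$, smoothness is known when $(N-2)\theta<2$, see \cite{GPS,CG}. The question of removing this restriction is raised in \cite{CG} and is recorded as open for $N\ge3$ in \cite{Go}. To our knowledge, the only model of quadratic growth known to be smooth for all $N$ and $\theta$ is $H=|Du|^2$, where the Hopf--Cole transform applies \cite{CLLP}.

In this paper we prove such an unrestricted result for a model with congestion. We take $\alpha=1$ and $\beta=2$ in \eqref{general}. An agent then controls the process $dX_t=w_t\,dt+\sqrt{2\nu}\,dB_t$ and minimizes
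\[
\mathbb E\Big[\int_0^T\Big(\frac{m+\mu}2\,|w_t|^2+F(t,X_t,m)\Big)dt+G(X_T,m(T,X_T))\Big].
\]
For $\mu>0$, we show that the weak solutions of \cite{AP} are classical. For $\mu=0$, the theory of \cite{AP} only gives a subsolution of the Bellman equation. We show that it is continuous, and that the equation can fail only in the vacuum $\{m=0\}$.

The idea is easiest to see when $\mu=0$, $\nu=1$ and $F=F(m)$. Let $v$ and $\zeta$ be derivatives of $u$ and $u+2m$ in the same direction. Then $v$ solves a backward equation and $\zeta$ a forward one, and the coupling terms combine into a perfect square. This gives
\begin{equation}\label{idea}
\partial_t(\zeta^2-v^2)-\Delta(\zeta^2+v^2)\le0 .
\end{equation}
This is not a parabolic inequality. However, after integration in time it says that $x\mapsto\int(\zeta^2+v^2)\,dt$ is subharmonic, up to boundary terms. The resulting bound in $L^\infty_xL^2_t$ beats the scaling of the system for every $N$ and $\theta$. When $\mu>0$, inequality \eqref{idea} acquires a defect, which is not small where the density is low. We control it by a second inequality and iterate the two across scales.

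Several ingredients have antecedents. Passing to a forward unknown is the time reversal behind the Hopf--Cole transform \cite{Gu,CLLP}. Pairing the differentiated equations gives the second order estimates of \cite{LL}. Integration in time is a familiar device for reaction--diffusion systems with control of mass \cite{Pi}, and testing with a fundamental solution is classical for elliptic systems \cite{Wi}. What we believe to be new is the pointwise inequality \eqref{idea}, its form for $\mu>0$, and their use as a maximum principle in space.

We do not treat the other exponents $(\alpha,\beta)$, since the proof uses that the mobility $m/(m+\mu)$ tends to a constant. We also leave open the regularity at $t=T$ when $G$ depends on $m$.

Section 2 lists the assumptions and Section 3 states the results. Section 4 contains the identities satisfied by classical solutions. Section 5 turns them into estimates that are uniform in $\mu$. Sections 6 and 7 deal with $\mu>0$ and $\mu=0$ respectively.

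\section{Running assumptions}

Replacing $u(t,x)$ by $\nu^{-1}u(t/\nu,x)$ and $m(t,x)$ by $m(t/\nu,x)$, we may take $\nu=1$. We set
\[
L=\partial_t-\Delta,\quad L^*=-\partial_t-\Delta,\quad a=\frac1{m+\mu},\quad \sigma=ma,\quad h=\frac a2|Du|^2 .
\]
The system becomes
\begin{gather}
L^*u+h=F(t,x,m),\qquad Lm=\dive(\sigma Du),\label{sys}\\
m(0)=m_0,\qquad u(T)=G(x,m(T)).\label{bc}
\end{gather}

We assume that $F(t,x,m)=f(m)+V(t,x)$, where $V\in C^\infty(\overline Q_T)$ and $f\in C([0,\infty))\cap C^\infty((0,\infty))$ is nondecreasing, with
\begin{equation}\label{growth}
\kappa^{-1}m^\theta-\kappa\le f(m)\le\kappa(1+m^\theta)
\end{equation}
for some $\kappa\geq1$ and some $\theta\ge0$.

The terminal cost is as in \cite{AP}. It is measurable in $x$, continuous and nondecreasing in $m$, and bounded below. It satisfies $\kappa^{-1}g(m)-\kappa\le G(x,m)\le\kappa g(m)+\kappa$ for a function $g$ such that $sg(s)$ is convex.

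Finally, $m_0$ is smooth and positive, with $\into m_0=1$. Adding constants to $f$, $V$ or $G$ changes $u$ by an affine function of $t$, so we assume that $f,V,G\ge0$.

Besides the $W^{2,1}_q$ and Schauder estimates for the heat operator \cite[Ch.~IV]{LSU}, we use three standard facts. In each of them the estimate depends only on the quantities mentioned.
\begin{itemize}
\item[(P1)] Suppose that $u$ is bounded and $|L^*u|\le C|Du|^2+\varphi$, with $\varphi\in L^q$ and $q>(N+2)/2$. Then $u$ is H\"older continuous before the final time, and up to that time if the final datum is H\"older continuous \cite[Ch.~V, \S1]{LSU}.
\item[(P2)] Suppose that $Lm=\dive(m\mathbf b)$, with $\mathbf b$ bounded and $m(0)=m_0$. Then $m$ is H\"older continuous and lies between two positive constants \cite[Ch.~III]{LSU}, \cite{Ar}.
\item[(P3)] Let $0<\gamma<1<p$ and $s=\frac{1-\gamma}{2-\gamma}$, so that $s<\frac12$. Then \cite{Ni}
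\[
\|D\varphi\|_{L^{p/s}(\Omega)}\le C\|\varphi\|_{W^{2,p}(\Omega)}^{s}\|\varphi\|_{C^\gamma(\Omega)}^{1-s}.
\]
\end{itemize}

\section{Main results}

\subsection{Case of non singular congestion}

Let $\mu>0$. We recall the notion of solution of \cite[Definition 3.1 and Remark 3.2]{AP}.

\begin{definition}
A weak solution of \eqref{sys}--\eqref{bc} is a pair $u,m\in C([0,T];L^1(\Omega))$ that satisfies \eqref{sys} in the sense of distributions, together with \eqref{bc}, and has the following properties:
\begin{itemize}
\item[(i)] $m\ge0$, $u$ is bounded below, and $u\in L^q(0,T;W^{1,q}(\Omega))$ for $q<\frac{N+2}{N+1}$;
\item[(ii)] $h,\ mh,\ mF,\ m^2\in L^1(Q_T)$ and $m(T)G(\cdot,m(T))\in L^1(\Omega)$.
\end{itemize}
\end{definition}

Weak solutions exist \cite[Theorem 3.6]{AP}. For $S=T$ they satisfy
\begin{equation}\label{weakenergy}
\into m_0u(0)\ge\into m(S)u(S)+\int_0^S\!\!\into\big(m(F-h)+\sigma|Du|^2\big),
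\end{equation}
see \cite[Lemma 6.4]{AP}. The truncation argument given there, carried out on $(0,S)$, yields \eqref{weakenergy} for every $S\le T$ such that $m(S)u(S)\in L^1(\Omega)$.

\begin{Theorem}\label{main1}
Let $\mu>0$, and let $N\ge1$, $\theta\ge0$ and $T>0$ be arbitrary.
\begin{itemize}
\item[(i)] Every weak solution of \eqref{sys}--\eqref{bc} is of class $C^\infty$ in $[0,T)\times\Omega$, and $m>0$ there.
\item[(ii)] If $G=G(x)$ is smooth, then \eqref{sys}--\eqref{bc} has a solution $u,m\in C^\infty(\overline Q_T)$ with $m>0$. It is the only weak solution.
\end{itemize}
\end{Theorem}

\subsection{Case of singular congestion}\label{singsetup}

For $\mu=0$, we set $h=|Du|^2/(2m)$ on $\{m>0\}$ and $h=0$ elsewhere. A weak solution $(u,m)$ is constructed in \cite[Section 7]{AP} as the limit, in $L^1$ and almost everywhere, of weak solutions $(u^\mu,m^\mu)$ along a sequence $\mu\to0$. We use the following properties, see \cite[Lemmas 4.2, 7.3, 7.5 and Proposition 7.4]{AP}.

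The functions $u^\mu$ are nonnegative and bounded in $L^\infty(0,T;L^1(\Omega))$. In the limit, $h\in L^1(Q_T)$, $Du=0$ a.e.\ in $\{m=0\}$, and
\begin{equation}\label{relaxed}
L^*u+h\le F,\qquad \partial_tm=\Delta(u+m)
\end{equation}
in the sense of distributions. Moreover, for a.e.\ $t$,
\begin{equation}\label{singenergy}
\into m(t)u(t)=\into m(T)G(x,m(T))+\int_t^T\!\!\into\Big(mF+\frac12|Du|^2\Big).
\end{equation}
If $f$ is strictly increasing, there is no other weak solution \cite[Theorem 3.8]{AP}.

\begin{Theorem}\label{main2}
Let $\mu=0$, let $N$, $\theta$ and $T$ be arbitrary, and let $(u,m)$ be as above. For every compact interval $J\subset(0,T)$ the following hold.
\begin{itemize}
\item[(i)] We have $D^2u,D^2m\in L^2(J\times\Omega)$ and
\[
\operatorname*{ess\,sup}_{x\in\Omega}\int_J\big(|\partial_tu|^2+|\partial_tm|^2+|Du|^2+|Dm|^2\big)(t,x)\,dt<\infty .
\]
\item[(ii)] The functions $u$ and $m$ are H\"older continuous in $J\times\Omega$, with exponent $1/2$ in $(t,x)$.
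\item[(iii)] Almost everywhere in $Q_T$,
\[
\min\big\{m,\ F+\partial_tu+\Delta u-h\big\}=0 .
\]
\item[(iv)] In the open set $\{m>0\}\subset Q_T$, the pair $(u,m)$ is a $C^\infty$ solution of \eqref{sys}.
\end{itemize}
\end{Theorem}

\begin{remark}
No local argument can give $C^2$ regularity across the vacuum. Indeed, $m=(x_1)_+^2$ and $u=-m$ satisfy \eqref{relaxed} and (iii) with $F\equiv4$.
\end{remark}

\section{Non singular congestion: identities for classical solutions}\label{sec4}

In Sections 4 and 5 we fix $0<S\le T$ and $0<\mu\le\mu_0$. We consider a smooth solution of \eqref{sys} in $[0,S]\times\Omega$, with $m(0)=m_0$, $m>0$ and $u\ge0$. The lower bound in \eqref{growth} is not needed in these sections. We treat two cases at once:
\[
\text{(I)}\ \ S'<S\ \text{ and }\ \|u(S)\|_{L^1}\le K;\qquad\quad
\text{(II)}\ \ S'=S\ \text{ and }\ \|u(S)\|_{C^1}\le K .
\]
Constants may depend on $N,T,\kappa,\theta,V,m_0,\mu_0,K$, and on $S-S'$ in case (I). They do not depend on $\mu$, and they depend on $f$ only through $\kappa$ and $\theta$.

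Let us set
\begin{gather*}
n=m+\mu\log m,\qquad w=u+n,\qquad z=u+2n,\\
P=\tfrac12|Du|^2,\qquad Y=\tfrac12|Dz|^2,\qquad A=Y-P,\qquad B=Y+P .
\end{gather*}
Then $Dm=\sigma Dn$, $\partial_tm=\dive(\sigma Dw)$, $A=2Dn\cdot Dw$ and $mh=\sigma P$. Since $\sigma\le1$ and $|Dn|^2\le B$, we also have
\begin{equation}\label{grad}
|Dm|^2\le\sigma B,\qquad |Du|^2=2\sigma P+2\mu h\le2\sigma B+2\mu h .
\end{equation}

\begin{lemma}\label{energy}
We have
\[
\sup_{0\le t\le S}\into(u+m^2)+\int_0^S\!\!\into(h+F+\sigma B)\le C .
\]
\end{lemma}

\begin{proof}
The two equations give
\begin{gather*}
\into u(t)+\int_t^S\!\!\into h=\into u(S)+\int_t^S\!\!\into F,\\
\into m_0u(0)=\into m(S)u(S)+\int_0^S\!\!\into(mF+\sigma P).
\end{gather*}
Since $F\le mF/(2\|m_0\|_\infty)+C$, it follows that
\[
\iint(mF+\sigma P)\le\|m_0\|_\infty\Big(K+\iint F\Big)\le\frac12\iint mF+C .
\]
This bounds $mF$, $\sigma P$, $F$ and $h$ in $L^1$, and $u$ in $L^\infty_tL^1_x$. Multiplying the Kolmogorov equation by $n$, we obtain
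\[
\frac d{dt}\into\Big(\frac{m^2}2+\mu(m\log m-m)\Big)+\frac12\into\sigma|Dn|^2\le\into\sigma P .
\]
The remaining bounds follow.
\end{proof}

The next identity is the form taken by \eqref{idea} when $\mu>0$. We write $b=\mu a^2$ and $k=ma^2$, so that $a=b+k$ and $b=d\sigma/dm$.

\begin{lemma}\label{identity}
We have
\begin{equation}\label{key}
\partial_t(\sigma A)-\Delta(\sigma B)-\dive\mathbf J+\mathcal D=-2Dm\cdot DV,
\end{equation}
where $\mathbf J=\sigma b\,(YDu-PDz)$ and
\[
\mathcal D=\sigma\Big(|D^2z|^2+|D^2u-k\,Du\otimes Dn|^2+bk|Dz|^2|Dn|^2\Big)+2f'(m)|Dm|^2 .
\]
Moreover,
\begin{equation}\label{defect}
|\mathbf J|^2\le2\mu h\,\mathcal D .
\end{equation}
\end{lemma}

\begin{proof}
The Kolmogorov equation reads $\partial_tn=\Delta w+b\,Dn\cdot Dw$. Together with the Bellman equation, it gives
\[
L^*u=F-aP,\qquad Lz=aP-F+bA=bY+kP-F .
\]
The coefficients satisfy
\[
D\sigma=\sigma b\,Dn,\qquad Da=-ak\,Dn,\qquad Db=-2bk\,Dn,\qquad Dk=k(b-k)Dn .
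\]
Write $DF=f'(m)Dm+DV$ and differentiate the two equations:
\begin{align*}
L^*P+|D^2u|^2&=Du\cdot DF-(b+k)Du\cdot DP+k(b+k)P\,Dn\cdot Du,\\
LY+|D^2z|^2&=-Dz\cdot DF+b\,Dz\cdot DY+k\,Dz\cdot DP\\
&\qquad+\big(k(b-k)P-2bkY\big)Dn\cdot Dz .
\end{align*}
We add these identities and use $Dz=Dw+Dn$ and $Du=Dw-Dn$. The terms
\[
|D^2u|^2-2k\,Dn\cdot DP+k^2|Du|^2|Dn|^2
\]
form a square, and we find
\begin{multline*}
\partial_tA-\Delta B-b\,Dw\cdot DA-b\,Dn\cdot DB+|D^2z|^2+|D^2u-k\,Du\otimes Dn|^2\\
+2Dn\cdot DF=2bk\,Dn\cdot(PDw-YDz).
\end{multline*}
Now multiply by $\sigma$. We have $\sigma(\Delta B+b\,Dn\cdot DB)=\dive(\sigma DB)$. Since $\partial_t\sigma=b\,\dive(\sigma Dw)$, we also have
\[
\sigma\partial_tA-\sigma b\,Dw\cdot DA=\partial_t(\sigma A)-\dive(\sigma bA\,Dw)-2\sigma bkA\,Dn\cdot Dw .
\]
After the last term is moved across, the right-hand side becomes
\[
2\sigma bk\,Dn\cdot\big((A+P)Dw-YDz\big)=-\sigma bk|Dz|^2|Dn|^2 .
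\]
The flux is
\[
\sigma DB+\sigma bA\,Dw=D(\sigma B)+\sigma b\,(A\,Dw-B\,Dn)=D(\sigma B)+\mathbf J .
\]
This proves \eqref{key}.

Expanding the square gives $|YDu-PDz|=|Du|\,|Dz|\,|Dn|$. Since $\sigma b/k=\mu a$, we conclude that
\[
|\mathbf J|^2=\mu a|Du|^2\cdot\sigma bk|Dz|^2|Dn|^2\le2\mu h\,\mathcal D .\qedhere
\]
\end{proof}

\section{Local energy inequalities}

Let $R_0=1/4$ in case (II), and $R_0=\min(1/4,\sqrt{S-S'})$ in case (I). Fix $(t_0,x_0)\in[0,S']\times\Omega$. For $R\le R_0$, we set
\[
B_R=B_R(x_0),\qquad I_R=(t_0-R^2,t_0+R^2)\cap[0,S],\qquad \mathcal Q_R=I_R\times B_R .
\]
We shall follow the two quantities
\[
e(R)=R^{-N}\iint_{\mathcal Q_R}\sigma B,\qquad
\eta(R)=R^{-N}\Big(\iint_{\mathcal Q_R}h+\mathbf 1_{\{t_0<R^2\}}\int_{B_R}u(0)\Big).
\]
The first inequality comes from \eqref{key}. Its test function is superharmonic enough to absorb a time derivative of either sign.

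\begin{lemma}\label{first}
For $\delta\in(0,1)$ there are $\vt_0\le1/2$ and $C_1$, depending only on $N$ and $\delta$, such that for all $\vt\le\vt_0$ and $R\le R_0$,
\[
e(\vt R)\le C_1\vt^{-\delta}e(R)+C_\vt\big(\eta(R)+1\big).
\]
\end{lemma}

\begin{proof}
Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,\delta/4]$ and to $0$ on $[\delta/2,\infty)$. Assume that $3\vt^2\le\delta/4$, put $\gamma=(N-\delta)/2$, and define
\[
d=\frac{|x-x_0|^2+\delta|t-t_0|}{R^2}+\vt^2,\qquad
\omega=R^{2-N}\int_d^\infty s^{-\gamma}\chi(s)\,ds .
\]
The function $\omega\ge0$ is smooth in $x$, Lipschitz in $t$, and supported in $\mathcal Q_R$. Since $|x-x_0|^2\le R^2d$ and $4\gamma=2N-2\delta$,
\begin{align*}
R^N\big(-\Delta\omega-|\partial_t\omega|\big)
&=(2N-\delta)d^{-\gamma}\chi(d)-\frac{4|x-x_0|^2}{R^2}\Big(\gamma d^{-\gamma-1}\chi(d)-d^{-\gamma}\chi'(d)\Big)\\
&\ge\delta\,d^{-\gamma}\chi(d)-C .
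\end{align*}
In $\mathcal Q_{\vt R}$ we have $d\le3\vt^2$. Hence
\begin{equation}\label{weight}
-\Delta\omega-|\partial_t\omega|\ge c\,\vt^{\delta}(\vt R)^{-N}\mathbf 1_{\mathcal Q_{\vt R}}-CR^{-N}\mathbf 1_{\mathcal Q_R},
\end{equation}
where $c>0$ and $C$ depend only on $N$ and $\delta$. We also have $|D^j\omega|\le C_\vt R^{2-N-j}$ for $j\le2$. As $\omega\ge0$, this implies $|D\omega|^2\le C_\vt R^{-N}\omega$.

We test \eqref{key} with $\omega$. By \eqref{defect} and \eqref{grad},
\[
|D\omega\cdot\mathbf J|\le\omega\mathcal D+C_\vt R^{-N}\mu h,\qquad
2\omega|Dm||DV|\le R^{-N}\sigma B+C_\vt R^{4-N}.
\]
Using $|A|\le B$ and \eqref{weight}, we obtain
\[
c\,\vt^\delta e(\vt R)\le(C+1)e(R)+C_\vt(\eta(R)+1)+\into(\omega\sigma A)(0)-\into(\omega\sigma A)(S).
\]
In case (I), $\omega(S)=0$. In case (II), $-\sigma A(S)\le\frac12|Du(S)|^2\le C$.

The term at $t=0$ vanishes unless $t_0<R^2$. There $\sigma A=2Dm_0\cdot(Dn(0)+Du(0))$, and $Dn(0)$ is bounded. Hence
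\[
\into(\omega\sigma A)(0)\le C_\vt-2\into u(0)\,\dive\big(\omega(0)Dm_0\big)\le C_\vt(1+\eta(R)).\qedhere
\]
\end{proof}

The second inequality controls $\eta$. What matters is that $e$ appears in it with an arbitrarily small coefficient.

\begin{lemma}\label{second}
There is $C_2=C_2(N)$ such that, for all $\vt\le1/2$, $R\le R_0$ and $\Lambda\ge2\|m_0\|_\infty$,
\[
\eta(\vt R)\le C_2\,\eta(R)+\frac{C_\vt}{\Lambda}\big(e(R)+\eta(R)\big)+C_{\vt,\Lambda}.
\]
\end{lemma}

\begin{proof}
Let $\psi$ be a smooth probability density supported in the unit ball and bounded below by a positive constant on the ball of radius $1/2$. Let $\psi_r(x)=r^{-N}\psi((x-x_0)/r)$ and $\rho=2\vt R$. We define
\[
\bar m(t)=\into\psi_\rho m,\qquad \ell(t)=\max(\bar m(t),\Lambda),
\]
and the test function
\[
\xi=\psi_\rho(m-\ell)+(\ell-\bar m)\psi_R=\psi_\rho(m-\bar m)+(\ell-\bar m)(\psi_R-\psi_\rho).
\]
Note that $\into\xi(t)=0$, that $0\le\ell-\bar m\le\Lambda$, and that $\ell=\Lambda$ whenever $\ell>\bar m$.

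\smallskip\noindent\emph{Step 1: the nonlinear terms.}
Since $f$ is nonnegative and nondecreasing,
\begin{align*}
\into\xi f(m)&=\into\psi_\rho(m-\ell)\big(f(m)-f(\ell)\big)+(\ell-\bar m)\Big(\into\psi_Rf(m)-f(\ell)\Big)\\
&\ge-\Lambda f(\Lambda).
\end{align*}
Since $mh\le P$ and $\ell\ge\Lambda$,
\[
-\into\xi h\ge\Lambda\into\psi_\rho h-\Lambda\into\psi_Rh-\into\psi_\rho P .
\]
Let $u_*=0$ in case (I) and $u_*=u(S)$ in case (II). Let $\hat u$ be $u-u_*$ minus its average over $B_R$ at the same time $t$. As $\xi$ has zero mean, $\into\xi\,\partial_tu=\into\xi\,\partial_t\hat u$. Testing the Bellman equation with $\xi$ therefore gives
\begin{multline}\label{step1}
\Lambda\into\psi_\rho h\le\Lambda\into\psi_Rh-\into\xi\,\partial_t\hat u+\Lambda f(\Lambda)\\
+\into\big(\psi_\rho P+D\xi\cdot Du+|\xi|V\big).
\end{multline}

\smallskip\noindent\emph{Step 2: the remainders.}
Set
\[
\|\varphi\|_R^2=R^{-N}\int_{B_R}|\varphi|^2,\qquad
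\Theta(t)=R\big(1+\|Du\|_R+\|Dm\|_R\big).
\]
By the Poincar\'e inequality,
\begin{gather*}
\|\hat u\|_R+R\|D\hat u\|_R+\|m-\bar m\|_R\le C_\vt\Theta,\\
\|\xi\|_R+R\|D\xi\|_R\le C_\vt R^{-N}(\Theta+\Lambda).
\end{gather*}
The Kolmogorov equation and $\sigma\le1$ give, for a.e.\ $t$,
\[
|(\ell-\bar m)'|\le|\bar m'|\le C_\vt R^{-2}\Theta,
\]
as well as
\[
\Big|\into\psi_\rho\hat u\,\partial_tm\Big|=\Big|\into D(\psi_\rho\hat u)\cdot(Dm+\sigma Du)\Big|\le C_\vt R^{-2}\Theta^2 .
\]
It follows that $|\into\hat u\,\partial_t\xi|\le C_\vt R^{-2}\Theta^2$. Altogether,
\begin{multline}\label{step2}
\Big|\into\hat u\,\partial_t\xi\Big|+R^{-2}\into|\xi\hat u|+\into\big(\psi_\rho P+|D\xi||Du|+|\xi|V\big)+\Lambda f(\Lambda)\\
\le R^{-2}\big(C_\vt\Theta^2+C_{\vt,\Lambda}\big).
\end{multline}
Moreover, by \eqref{grad},
\[
R^{-2}\int_{I_R}\Theta^2\,dt\le C\big(1+e(R)+\eta(R)\big).
\]

\smallskip\noindent\emph{Step 3: integration in time.}
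Let $\tau(t)\in[0,1]$ be a cutoff supported in $\{|t-t_0|<R^2\}$, equal to $1$ for $|t-t_0|\le R^2/4$, with $|\tau'|\le CR^{-2}$. We multiply \eqref{step1} by $\tau$ and integrate by parts in time.

There is no boundary term at $S$, because $\tau(S)=0$ in case (I) and $\hat u(S)=0$ in case (II). At $t=0$, the choice of $\Lambda$ gives $\xi(0)\le-\frac\Lambda2\psi_\rho+\Lambda\psi_R$ and $\into|\xi(0)|\le2\Lambda$. Since $u\ge0$,
\[
\into\xi(0)\hat u(0)=\into\xi(0)(u(0)-u_*)\le-\frac\Lambda2\into\psi_\rho u(0)+\Lambda\into\psi_Ru(0)+C\Lambda .
\]
Using \eqref{step2}, we arrive at
\begin{multline*}
\Lambda\iint\tau\psi_\rho h+\frac\Lambda2\tau(0)\into\psi_\rho u(0)\le\Lambda\iint\tau\psi_Rh+\Lambda\tau(0)\into\psi_Ru(0)\\
+C_\vt\big(e(R)+\eta(R)\big)+C_{\vt,\Lambda}.
\end{multline*}
The left-hand side is at least $c(N)\Lambda\,\eta(\vt R)$. The first two terms on the right add up to at most $C(N)\Lambda\,\eta(R)$. Dividing by $c(N)\Lambda$ ends the proof.
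\end{proof}

\begin{prop}\label{morrey}
For every $\varepsilon\in(0,1)$, all $(t_0,x_0)\in[0,S']\times\Omega$ and all $R\le R_0$,
\[
\iint_{\mathcal Q_R}\big(|Du|^2+|Dm|^2\big)\le C_\varepsilon R^{N-\varepsilon}.
\]
\end{prop}

\begin{proof}
Take $\delta=\varepsilon/2$. First fix $\vt\le\vt_0$ so small that
\[
C_1\vt^{-\delta}+C_2+2\le\vt^{-\varepsilon}.
\]
Let $M\ge1$ be at least as large as the constants $C_\vt$ of Lemmas \ref{first} and \ref{second}. Then take $\Lambda=\max(M^2,2\|m_0\|_\infty)$. For $\mathcal S=e+M\eta$, the two lemmas give
\[
\mathcal S(\vt R)\le(C_1\vt^{-\delta}+C_2+2)\,\mathcal S(R)+C\le\vt^{-\varepsilon}\mathcal S(R)+C .
\]
By Lemma \ref{energy}, $\mathcal S(R_0)\le C$. Iterating, we get $\mathcal S(R)\le CR^{-\varepsilon}$ for all $R\le R_0$. The conclusion follows from \eqref{grad}.
\end{proof}

\begin{prop}\label{Lq}
For every $q<\infty$,
\[
\|m\|_{L^q(Q_{S'})}+\|F\|_{L^q(Q_{S'})}\le C_q,\qquad \|u\|_{L^\infty(Q_{S'})}\le C .
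\]
\end{prop}

\begin{proof}
The heat kernel of the torus satisfies $|D\Gamma(t,x)|\le C(|x|+\sqrt t)^{-N-1}$ for $t\le T$. By Duhamel's formula and $\sigma\le1$,
\[
m\le\|m_0\|_\infty+|D\Gamma|*|Du|,
\]
where the convolution is in space and time. Following Hedberg \cite{He}, we split the kernel at a parabolic distance $r\le R_0$.

The inner part has $L^1$ norm at most $Cr$. By Proposition \ref{morrey}, at any point of $Q_{S'}$, a dyadic shell of radius $R\in[r,R_0]$ contributes at most
\[
CR^{-N-1}\,R^{(N+2)/2}\,R^{(N-\varepsilon)/2}=CR^{-\varepsilon/2}.
\]
Distances larger than $R_0$ contribute a constant. Since $Du$ is bounded in $L^2(Q_S)$, Young's inequality gives
\[
\big\|(m-Cr^{-\varepsilon/2})_+\big\|_{L^2(Q_{S'})}\le Cr .
\]
Hence the set $\{m>2Cr^{-\varepsilon/2}\}\cap Q_{S'}$ has measure at most $Cr^{2+\varepsilon}$. So $m$ is bounded in $L^q(Q_{S'})$ for $q<2(2+\varepsilon)/\varepsilon$. As $\varepsilon$ is arbitrary, $m$ is bounded in every $L^q$, and so is $F$ by \eqref{growth}.

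Finally, $u\ge0$ and $L^*u\le F$. In case (II), the bound on $u$ follows from Duhamel's formula with $q>(N+2)/2$. In case (I), we apply what precedes with $S''=(S+S')/2$ in place of $S'$, and we start Duhamel's formula from $u(S'')$, which is bounded in $L^1(\Omega)$.
\end{proof}

\section{Existence and regularity for non singular congestion}

In this section $\mu>0$ is fixed, and constants may depend on it.

\begin{lemma}\label{boot}
In the setting of Section \ref{sec4}, we have $C^{-1}\le m\le C$ in $Q_{S'}$, and all derivatives of $u$ and $m$ are bounded there. In case (II), the constants also depend on the higher norms of $u(S)$. The bounds on $m$ depend on $f$ only through $\kappa$ and $\theta$.
\end{lemma}

\begin{proof}
In case (I), we use Proposition \ref{Lq} on an interval larger than $[0,S']$, and we shrink the interval at each step below. In that case $\chi(t)$ denotes a cutoff vanishing near the right end of the current interval. In case (II) we take $\chi=1$.

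Since $h\le|Du|^2/(2\mu)$, Proposition \ref{Lq} and (P1) give a H\"older bound on $u$. Fix $q>N+2$. As $2s<1$ in (P3), we have for every $\varepsilon>0$ and at each time
\[
\|h\|_{L^q(\Omega)}\le\varepsilon\|u\|_{W^{2,q}(\Omega)}+C_\varepsilon .
\]
The $W^{2,1}_q$ estimate for $\chi u$ then gives
\[
\|\chi u\|_{W^{2,1}_q}\le C\varepsilon\|\chi u\|_{W^{2,1}_q}+C_\varepsilon .
\]
Taking $\varepsilon$ small, we see that $Du$ is bounded and H\"older continuous.

The drift $aDu$ is now bounded. By (P2), $m$ is H\"older continuous and lies between two positive constants. Schauder estimates, applied alternately to the two equations, bound all the derivatives.
\end{proof}

\begin{prop}\label{exist}
Let $S\le T$ and let $u_S\ge0$ be smooth. Then \eqref{sys} has a smooth solution in $[0,S]\times\Omega$ with $m(0)=m_0$, $u(S)=u_S$, $m>0$ and $u\ge0$.
\end{prop}

\begin{proof}
Suppose first that $f$ is bounded. We use the usual fixed point argument, as in \cite[Lemma 4.1]{AP}.

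Given a continuous $m\ge0$, the Bellman equation has a unique solution $u\in W^{2,1}_q$, $q>N+2$, with $u(S)=u_S$. It is nonnegative and bounded by the maximum principle. By the proof of Lemma \ref{boot}, its $W^{2,1}_q$ norm is bounded independently of $m$. Let $\tilde m$ solve $L\tilde m=\dive(\tilde m\,Du/(m+\mu))$ with $\tilde m(0)=m_0$. By (P2), the continuous map $m\mapsto\tilde m$ has relatively compact range in $C(\overline Q_S)$. Schauder's theorem gives a fixed point, which is positive and smooth.

In general, we replace $f$ by $f\circ T_j$, where $T_j$ is smooth and nondecreasing, $T_j(m)=m$ for $m\le j$, and $T_j(m)\le\min(m,j+1)$. By Lemma \ref{boot}, in case (II), the resulting densities are bounded independently of $j$. For $j$ large the truncation is therefore inactive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $(u,m)$ be a weak solution. Then $|Du|^2=2(m+\mu)h$ is integrable. Consequently $m\in C([0,T];L^2(\Omega))$, and $u(S)\in L^2(\Omega)$ for a.e.\ $S$. Fix such an $S$. After adding a constant to $u$, we may assume that $u(S)\ge0$.

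Choose smooth functions $g_j\ge0$ with $g_j\to u(S)$ in $L^2(\Omega)$. Let $(u_j,m_j)$ be the solution given by Proposition \ref{exist} with $u_j(S)=g_j$. We denote the corresponding coefficients by $\sigma_j$, $h_j$ and $F_j$. Since $u_j$ and $m_j$ are smooth, they are admissible test functions, and
\begin{align*}
\into m_0u(0)&=\into m_j(S)u(S)+\iint_{Q_S}\big(m_j(F-h)+\sigma_jDu_j\cdot Du\big),\\
\into m_0u_j(0)&=\into m(S)g_j+\iint_{Q_S}\big(m(F_j-h_j)+\sigma Du\cdot Du_j\big),\\
\into m_0u_j(0)&=\into m_j(S)g_j+\iint_{Q_S}\big(m_j(F_j-h_j)+\sigma_j|Du_j|^2\big).
\end{align*}
Set $\Phi_j=\sigma Du-\sigma_jDu_j$. We combine these identities with \eqref{weakenergy}, as in the uniqueness argument of \cite{LL}. Since $f$ is nondecreasing,
\begin{multline*}
\iint_{Q_S}\Big(\Phi_j\cdot(Du-Du_j)-(m-m_j)(h-h_j)\Big)\\
\le\|m(S)-m_j(S)\|_{L^2}\,\|u(S)-g_j\|_{L^2}.
\end{multline*}
The integrand on the left equals
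\[
\frac12|\Phi_j|^2+\frac{mm_j+\mu(m+m_j)}2\,\Big|\frac{Du}{m+\mu}-\frac{Du_j}{m_j+\mu}\Big|^2 .
\]
On the other hand, $L(m-m_j)=\dive\Phi_j$, so that
\[
\sup_{t\le S}\|m(t)-m_j(t)\|_{L^2}\le\|\Phi_j\|_{L^2(Q_S)}.
\]
We conclude that $\|\Phi_j\|_{L^2(Q_S)}\le2\|u(S)-g_j\|_{L^2}\to0$, and that $m_j\to m$.

The $g_j$ are bounded in $L^1(\Omega)$, so Lemma \ref{boot} applies in case (I), uniformly in $j$, for each $S'<S$. Hence $m$ is smooth and positive in $[0,S)\times\Omega$, and $\sigma Du$ is smooth there. Thus $Du$ is smooth, and the Bellman equation shows that $u$ is smooth. As $S$ can be taken arbitrarily close to $T$, (i) is proved.

If $G=G(x)$ is smooth, Proposition \ref{exist} provides a classical solution on $[0,T]$. We repeat the comparison above with $S=T$ and $g_j=G$. It shows that every weak solution has the same $m$ and $Du$ as the classical one. The Bellman equation and the terminal condition then give the same $u$. This proves (ii).
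\end{proof}

\section{Regularity for singular congestion}

Let $(u^\mu,m^\mu)\to(u,m)$ be as in \S\ref{singsetup}. By Theorem \ref{main1}, each $(u^\mu,m^\mu)$ is smooth for $t<T$. We apply Lemma \ref{energy} and Proposition \ref{Lq} in case (I). For every $S<T$, the following bounds hold in $Q_S$, uniformly in $\mu$:
\begin{equation}\label{unif}
u^\mu\in L^\infty,\quad m^\mu\in L^\infty_tL^2_x\cap L^q\ \ (q<\infty),\quad Du^\mu,\,Dm^\mu\in L^2,\quad h^\mu\in L^1 .
\end{equation}
In particular, $u^\mu\to u$ and $m^\mu\to m$ weakly in $L^2(0,S;H^1(\Omega))$ and strongly in $L^2(Q_S)$.

For a small shift $(s,y)\in\R\times\R^N$, we write
\[
[\varphi](t,x)=\varphi(t+s,x+y)-\varphi(t,x),\qquad r=|s|+|y| .
\]
The next lemma is the rigorous form of \eqref{idea}.

\begin{lemma}\label{diff}
Let $v=[u]$, $\varrho=[m]$ and $\zeta=v+2\varrho$. In the sense of distributions, for $|s|<t<T-|s|$,
\begin{gather}
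\partial_t(\zeta^2-v^2)-\Delta(\zeta^2+v^2)+2|D\zeta|^2\le Cr|\varrho|,\label{d1}\\
\frac d{dt}\into\varrho v+\frac12\into|Dv|^2\le Cr\into|\varrho| .\label{d2}
\end{gather}
\end{lemma}

\begin{proof}
We first work with $\mu>0$ and omit the superscripts. Let $E=\mu aDu$, so that $\sigma Du=Du-E$. Since $|E|^2\le2\mu h$, we have $E\to0$ in $L^2(Q_S)$ as $\mu\to0$. The system gives
\[
L^*v=[F]-[h],\qquad L\varrho=\Delta v-\dive[E],\qquad L\zeta=[h]-[F]-2\dive[E].
\]
Therefore
\begin{gather*}
\tfrac12\big(L(\zeta^2)+L^*(v^2)\big)+|D\zeta|^2+|Dv|^2=2\varrho\big([h]-[F]\big)-2\zeta\dive[E],\\
\frac d{dt}\into\varrho v+\into|Dv|^2=\into\varrho\big([h]-[F]\big)+\into Dv\cdot[E].
\end{gather*}
For $M_1,M_2>0$ and $p_1,p_2\in\R^N$, we have
\[
(M_1-M_2)\Big(\frac{|p_1|^2}{M_1}-\frac{|p_2|^2}{M_2}\Big)=|p_1-p_2|^2-M_1M_2\Big|\frac{p_1}{M_1}-\frac{p_2}{M_2}\Big|^2 .
\]
Hence $2\varrho[h]\le|Dv|^2$. Since $f$ is nondecreasing, we also have $-\varrho[F]\le Cr|\varrho|$.

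We now test with smooth nonnegative functions and let $\mu\to0$. By \eqref{unif}, the terms containing $E$ disappear, after an integration by parts in the first identity. The gradient terms are weakly lower semicontinuous, and the other terms converge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\chi\in C^\infty_c((0,T))$ with $0\le\chi\le1$, and let $\|\cdot\|$ denote the norm of $L^2(Q_T)$. Constants may depend on $\chi$. We test \eqref{d1} and \eqref{d2} with $\chi^4$. Since $\zeta^2-v^2=4\varrho(\varrho+v)$, we obtain
\begin{equation}\label{cacc}
\|\chi^2Dv\|^2+\|\chi^2D\varrho\|^2\le C\|\chi\varrho\|\big(\|\chi^2v\|+\|\chi\varrho\|+r\big).
\end{equation}

\smallskip\noindent\emph{Step 1: second derivatives.}
For $s=0$, the right-hand side of \eqref{cacc} is at most $Cr^2$, by \eqref{unif}. Hence $D^2u$ and $D^2m$ belong to $L^2$, locally in time. By \eqref{relaxed}, so does $\partial_tm$.

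\smallskip\noindent\emph{Step 2: the time derivative of $u$.}
Take $y=0$. By Step 1, $\|\chi\varrho\|\le Cr$. Let $I(t)=\into m(t)u(t)$. By \eqref{singenergy},
\begin{equation}\label{Iprime}
I'=-\into\Big(mF+\frac12|Du|^2\Big).
\end{equation}
Since $u$ is bounded for $t\le S<T$, we have
\[
\into|Du|^2=-\into u\Delta u\le C\|\Delta u\|_{L^2(\Omega)}.
\]
Together with \eqref{unif}, this shows that $I'\in L^2_{\rm loc}(0,T)$. Now
\[
\into m(t)v(t)=I(t+s)-I(t)-\into u(t+s)\varrho(t),
\]
so $\chi\into mv$ has norm at most $Cr$ in $L^2(0,T)$.

Because $\into m(t)=1$ and $\|m(t)\|_{L^2}\le C$, the Poincar\'e inequality gives
\[
\|v(t)\|_{L^2}\le C\|Dv(t)\|_{L^2}+\Big|\into m(t)v(t)\Big| .
\]
With \eqref{cacc}, this yields $\|\chi^2v\|^2\le Cr\|\chi^2v\|+Cr^2$. Thus $\|\chi^2v\|\le Cr$, and $\partial_tu$ belongs to $L^2$, locally in time.

\smallskip\noindent\emph{Step 3: the maximum principle in space.}
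Let $(s,y)$ be any small shift. Choose cutoffs $\chi_0,\dots,\chi_N\in C_c^\infty((0,T))$ with values in $[0,1]$, such that $\chi_{j-1}=1$ on the support of $\chi_j$ and $\chi_N=1$ in a neighbourhood of $J$. Set
\[
b_j(x)=\int_0^T\chi_j(t)\,(\zeta^2+v^2)(t,x)\,dt .
\]
By Steps 1 and 2, $\|b_0\|_{L^1(\Omega)}\le Cr^2$. We integrate \eqref{d1} in time against $\chi_j$ and use $|\zeta^2-v^2|\le\zeta^2+v^2$. This gives
\[
(1-\Delta)b_j\le Cb_{j-1}+Cr^2\qquad\text{in }\Omega .
\]
The operator $(1-\Delta)^{-1}$ preserves positivity and maps $L^p(\Omega)$ into $L^q(\Omega)$ when $1/q=1/p-1/N\geq0$. After $N$ steps we reach $\|b_N\|_{L^\infty}\le Cr^2$. Letting the shift tend to zero proves (i).

For (ii), we may mollify, since this preserves the bound in (i). Let $\varphi$ be $u$ or $m$. The bound on $\partial_t\varphi$ gives
\[
|\varphi(t,x)-\varphi(t',x)|\le C|t-t'|^{1/2}.
\]
The bound on $D\varphi$ gives
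\[
\int_J|\varphi(t,x+y)-\varphi(t,x)|^2dt\le C|y|^2 .
\]
Averaging over a time interval of length comparable to $|y|$, we obtain $|\varphi(t,x+y)-\varphi(t,x)|\le C|y|^{1/2}$. This proves (ii).

\smallskip\noindent\emph{Step 4: the Bellman equation.}
By \eqref{relaxed} and (i), the function $\lambda=F+\partial_tu+\Delta u-h$ is nonnegative almost everywhere. We can now differentiate $I$ directly. Using $\partial_tm=\Delta(u+m)$ and $mh=\frac12|Du|^2$, we find
\[
I'=\into m(\partial_tu+\Delta u)-\into|Du|^2=\into m\lambda-\into\Big(mF+\frac12|Du|^2\Big).
\]
Comparing with \eqref{Iprime}, we get $m\lambda=0$ almost everywhere. This is (iii).

\smallskip\noindent\emph{Step 5: smoothness outside the vacuum.}
By (ii), the set $\{m>0\}$ is open, and $F$ and $1/m$ are locally bounded in it. There $L^*u=F-|Du|^2/(2m)$ and $u\in W^{2,1}_{2,\rm loc}\cap C^{1/2}_{\rm loc}$.

Suppose that $u\in W^{2,1}_{p,\rm loc}$ in this set. Then (P3) with $\gamma=1/2$, applied after a cutoff, gives $Du\in L^{3p}_{\rm loc}$. The equation then gives $u\in W^{2,1}_{3p/2,\rm loc}$. By induction, $Du$ is locally H\"older continuous. Schauder estimates for the Bellman equation and for $Lm=\Delta u$ give (iv).
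\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} Y. Achdou, A. Porretta, \emph{Mean field games with congestion}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 443--480. Statements are numbered as in arXiv:1706.08252.

\bibitem{Ar} D. G. Aronson, \emph{Non-negative solutions of linear parabolic equations}, Ann. Scuola Norm. Sup. Pisa 22 (1968), 607--694.

\bibitem{CLLP} P. Cardaliaguet, J.-M. Lasry, P.-L. Lions, A. Porretta, \emph{Long time average of mean field games}, Netw. Heterog. Media 7 (2012), 279--301.

\bibitem{CG} M. Cirant, A. Goffi, \emph{Maximal $L^q$-regularity for parabolic Hamilton--Jacobi equations and applications to mean field games}, Ann. PDE 7 (2021); arXiv:2007.14873.

\bibitem{EG} D. Evangelista, D. A. Gomes, \emph{On the existence of solutions for stationary mean-field games with congestion}, arXiv:1611.08232.

\bibitem{Go} A. Goffi, \emph{Quantitative maximal $L^2$-regularity for viscous Hamilton--Jacobi PDEs in 2D and mean field games}, arXiv:2603.09515.

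\bibitem{GM} D. A. Gomes, H. Mitake, \emph{Existence for stationary mean-field games with congestion and quadratic Hamiltonians}, NoDEA 22 (2015), 1897--1910.

\bibitem{GPS} D. A. Gomes, E. Pimentel, H. S\'anchez-Morgado, \emph{Time-dependent mean-field games in the subquadratic case}, Comm. Partial Differential Equations 40 (2015), 40--76.

\bibitem{GV} D. A. Gomes, V. Voskanyan, \emph{Short-time existence of solutions for mean-field games with congestion}, J. Lond. Math. Soc. 92 (2015), 778--799.

\bibitem{Gr} P. J. Graber, \emph{Weak solutions for mean field games with congestion}, arXiv:1503.04733.

\bibitem{Gu} O. Gu\'eant, \emph{Mean field games equations with quadratic Hamiltonian: a specific approach}, Math. Models Methods Appl. Sci. 22 (2012).

\bibitem{He} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972), 505--510.

\bibitem{HMC} M. Huang, R. P. Malham\'e, P. E. Caines, \emph{Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle}, Commun. Inf. Syst. 6 (2006), 221--251.

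\bibitem{LSU} O. A. Lady\v zenskaja, V. A. Solonnikov, N. N. Ural'ceva, \emph{Linear and quasilinear equations of parabolic type}, Amer. Math. Soc., 1968.

\bibitem{LL} J.-M. Lasry, P.-L. Lions, \emph{Mean field games}, Jpn. J. Math. 2 (2007), 229--260.

\bibitem{Li} P.-L. Lions, \emph{Lectures on mean field games}, Coll\`ege de France.

\bibitem{Ni} L. Nirenberg, \emph{An extended interpolation inequality}, Ann. Scuola Norm. Sup. Pisa 20 (1966), 733--737.

\bibitem{Pi} M. Pierre, \emph{Global existence in reaction-diffusion systems with control of mass: a survey}, Milan J. Math. 78 (2010), 417--455.

\bibitem{Wi} K.-O. Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. 5 (1971), 299--308.

\end{thebibliography}

\end{document}
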